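\documentclass[12pt,a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\large{\textbf{ROOTED ODD DECOMPOSITIONS OF REGULAR GRAPHS:\\
A SHORT PROOF}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
M\'a\v cajov\'a and \v Skoviera proved that the edges of a connected
$6$-regular graph of odd order can be partitioned into three closed
trails of odd length through a common vertex. McCarty extended this
to $2d$-regular graphs and $d$ trails by means of a min-max theorem
whose proof rests on a matroid. We give a short elementary proof that
works for all $d$ at once. It consists of a splitting-off argument
and a degree count, and it relies on no external theorem.
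\end{abstract}

\section{Introduction}

An eulerian graph is easily cut into closed trails through a given
vertex: one follows an eulerian trail and breaks it whenever it
returns to that vertex. It is much less clear when all the pieces can
be made to have odd length. M\'a\v cajov\'a and \v Skoviera met this
question while determining the flow numbers of signed eulerian graphs
\cite{flows}. They called a decomposition into closed trails
\textit{rooted} if some vertex, a \textit{root}, lies on all the
trails, and obtained the following as the main result of \cite{MS}.

\begin{theorem1*}
If $G$ is a connected $6$-regular graph with an odd number of
vertices, then $G$ admits a rooted decomposition into three closed
trails of odd length.
\end{theorem1*}

For $6$-edge-connected graphs, their proof combines Petersen's
$2$-factor theorem and a splitting theorem of Frank with an analysis
of the mutual positions of three unbalanced circuits in a signed
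graph. Cuts of sizes $2$ and $4$ are then removed by separate
reductions, the latter requiring Menger's theorem and further cases.
They also posed two conjectures on graphs of arbitrary even degree.
Both were confirmed by McCarty \cite{McCarty}, and together they read
as follows.

\begin{theorem2*}
Let $d\ge 1$ and let $G$ be a connected $2d$-regular graph with an
odd number of vertices. Then $G$ admits a rooted decomposition into
$d$ closed trails of odd length. If $G$ is $2d$-edge-connected, the
root can be prescribed arbitrarily.
\end{theorem2*}

McCarty deduces Theorem~2 from an exact formula for the largest
number of odd closed trails in a decomposition of a signed eulerian
graph with a given root. To obtain the formula she builds a matroid
from the optimal decompositions, verifies the basis exchange axiom,
and reduces a minimal counterexample to the case of rank one.

The aim of this note is to prove Theorem~2, and with it Theorem~1,
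directly. The idea is to split off vertices while maintaining two
lower bounds: $2k$ on the size of a cut, and $k$ on the number of
negative edges after any switching. Two switchings differ by a cut,
so in a $2k$-edge-connected graph two different sets of negative
edges of size $k$ must be disjoint. This observation is what makes
the two bounds easy to maintain together. The resulting statement
settles the highly connected case and removes the small cuts as well.

The other ingredients have been used before. Splitting off in signed
graphs and replacing one side of a cut with edges both appear in
\cite{MS}. The reduction along a minimum cut of arbitrary size is
McCarty's, and Theorem~\ref{thm:signed} below can also be derived
from her formula; the contribution here is its proof. Our treatment
of tight cuts is the standard one from the splitting theorems of
Lov\'asz \cite{Lovasz}. Avoiding two obstacles because each excludes
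at most half of the edges at a vertex is a device found in Jord\'an's
work on simultaneous splitting \cite{Jordan} and in McCarty's proof
of basis exchange.

Section~\ref{sec:prelim} fixes the notation. The proof of Theorem~2
occupies Sections~\ref{sec:signed} and~\ref{sec:general}. The last
section, which the proof does not need, relates the theorem to
regular factors.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, with loops and parallel edges allowed; a loop adds
$2$ to the degree of its vertex. A graph is \textit{eulerian} if it
is connected and all its degrees are even. A \textit{trail} is a walk
that repeats no edge, and a \textit{decomposition} into trails is a
family of trails using each edge exactly once.

For a subset $X$ of the vertex set $V$, the \textit{cut} $\delta(X)$
consists of the edges with exactly one end in $X$. In particular,
$\delta(v)=\delta(\{v\})$ is the set of non-loop edges at $v$. We
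have $\delta(X)=\delta(V-X)$ and
$\delta(X)\sd\delta(Y)=\delta(X\sd Y)$, where $\sd$ is the symmetric
difference. A graph is \textit{$m$-edge-connected} if
$|\delta(X)|\ge m$ whenever $\emptyset\ne X\subsetneq V$; for a graph
with one vertex this holds vacuously. A \textit{minimum cut} is a
smallest cut $\delta(X)$ with $\emptyset\ne X\subsetneq V$.

We need two identities, both verified by comparing the contributions
of a single edge to the two sides. If $a$ edges have both ends in
$X$, then
\begin{equation}\label{eq:deg}
\sum_{x\in X}\deg(x)=2a+|\delta(X)|.
\end{equation}
Hence all cuts have even size when all degrees are even. If $c$ edges
join $X\cap Y$ to $V-(X\cup Y)$, then
\begin{equation}\label{eq:cross}
|\delta(X-Y)|+|\delta(Y-X)|=|\delta(X)|+|\delta(Y)|-2c.
\end{equation}

A \textit{signed graph} is a graph with a distinguished set $N$ of
\textit{negative} edges. By its \textit{signatures} we mean the sets
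$N\sd\delta(X)$ with $X\subseteq V$, that is, the sets of negative
edges obtainable by switching. The symmetric difference of two
signatures is a cut. A trail is \textit{odd} if it has an odd number
of negative edges, and a \textit{$k$-odd decomposition} is a
decomposition into $k$ odd closed trails. When all edges are
negative, the odd trails are those of odd length.

\section{Proof of Theorem~2: Highly connected signed graphs}
\label{sec:signed}

Let $e=uv$ and $f=vw$ be distinct edges of a signed graph, where
$w\ne v$; we allow $u=v$ and $u=w$. To \textit{split off} $e$ and $f$
at $v$ is to replace them with a new edge $g=uw$, which is negative
if and only if exactly one of $e$ and $f$ is. This lowers the degree
of $v$ by $2$ and changes no other degree. A $k$-odd decomposition of
the new graph with root $r$ gives one of the old graph with root $r$:
traverse $e$ and $f$ in place of $g$.

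Cuts and signatures are easy to follow through this operation. For
any vertex set $X$, the edge $g$ lies in the new $\delta(X)$ if and
only if exactly one of $e$ and $f$ lies in the old $\delta(X)$. The
same rule holds for $N$, and therefore for $N\sd\delta(X)$.
Consequently,
\begin{itemize}
\item[$(*)$] \textit{the size of a cut or a signature drops by $2$ if
it contains both $e$ and $f$, and is unchanged otherwise.}
\end{itemize}

\begin{theorem}\label{thm:signed}
Let $k\ge 1$ and let $H$ be a $2k$-edge-connected signed eulerian
graph in which every signature $F$ satisfies $|F|\ge k$ and
$|F|\equiv k\pmod 2$. Then every vertex $r$ of $H$ is a root of a
$k$-odd decomposition.
\end{theorem}

\begin{proof}
We use induction on the order of $H$. If $r$ is the only vertex, take
$k-1$ negative loops as $k-1$ trails, and let all the remaining loops
form the last trail.

Otherwise fix a vertex $v\ne r$ and put $U=V(H)-\{v\}$. We shall
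split off pairs of edges at $v$ until $v$ is isolated, maintaining
the following properties, all of which hold at the start.
\begin{itemize}
\item[(A)] $|\delta(X)|\ge 2k$ whenever $\emptyset\ne X\subsetneq U$.
\item[(B)] Every signature $F$ satisfies $|F|\ge k$ and
$|F|\equiv k\pmod 2$.
\item[(C)] If there is a loop at $v$, then $|\delta(v)|\ge 2k$.
\end{itemize}
Once $v$ is isolated we delete it. By (A) and (B) the induction
hypothesis applies to the remaining graph, and undoing the splittings
gives the required decomposition of $H$.

So suppose that the current graph satisfies (A)--(C) and that $v$ is
not isolated. Choose an edge $e=uv$, taking a loop at $v$ if there is
one. Splitting off $e$ with any other edge $f\in\delta(v)$ preserves
(C): if $e$ is a loop, then $|\delta(v)|$ does not change, and if it
is not, then there is no loop at $v$ before or after. By a
\textit{tight set} we mean a cut from (A) of size $2k$ or a signature
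of size $k$. By $(*)$ and parity, (A) and (B) are preserved provided
that no tight set contains both $e$ and $f$. Three claims will supply
such an edge $f$.

\medskip\noindent
Claim 1. \textit{A tight set contains at most half of the edges of
$\delta(v)$.}

\medskip\noindent
Proof of Claim 1. If a tight set $F$ contained more, then
$F\sd\delta(v)$ would be smaller than $F$. For a signature $F$ this
contradicts (B). For a cut $F=\delta(X)$ it contradicts (A), because
$\delta(X)\sd\delta(v)=\delta(U-X)$.

\medskip\noindent
Claim 2. \textit{At most one tight signature contains $e$.}

\medskip\noindent
Proof of Claim 2. The symmetric difference of two such signatures
would be a non-empty cut that avoids $e$ and has at most $2k-2$
edges. Every cut has the form $\delta(X)$ with $X\subseteq U$, so by
(A) this one is $\delta(U)=\delta(v)$. Thus $e$ is a loop and
$|\delta(v)|<2k$, contrary to (C).

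\medskip\noindent
Claim 3. \textit{If there are tight cuts containing $e$, then one of
them contains every edge of $\delta(v)$ that lies in any of them.}

\medskip\noindent
Proof of Claim 3. Let $\delta(X)$ and $\delta(Y)$ be tight cuts
containing $e$, where $X,Y\subsetneq U$. Then $u\in X\cap Y$ and
$v\notin X\cup Y$, so \eqref{eq:cross} gives
$|\delta(X-Y)|+|\delta(Y-X)|\le 4k-2$. By (A), one of $X-Y$ and $Y-X$
is empty. The sets $X$ in question therefore form a chain. As
$\delta(X)\cap\delta(v)$ consists of the edges from $v$ to $X$, the
largest of these sets gives the required cut.

\medskip
The size of $\delta(v)$ is even, and it is positive because either
$e\in\delta(v)$ or (C) applies. If no tight set contains $e$, take
any $f\in\delta(v)-\{e\}$. Otherwise, by Claims~2 and~3, it suffices
to choose $f\in\delta(v)$ outside at most one tight signature and at
most one tight cut, each containing $e$. By Claim~1, each of them
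covers at most half of $\delta(v)$. If both are present, then $e$
lies in a cut and is not a loop, so they overlap in the edge $e$ of
$\delta(v)$. Hence some $f\in\delta(v)$ is left uncovered, and
$f\ne e$. Splitting off $e$ and $f$ preserves (A)--(C), and the
theorem follows.
\end{proof}

\section{Proof of Theorem~2: The general case}\label{sec:general}

We now return to unsigned graphs, where regularity provides the
hypothesis on signatures.

\begin{proposition}\label{prop:cut}
Let $G$ be a connected $2d$-regular graph and let $\delta(W)$ be a
minimum cut of $G$, of size $2k$. If $|W|$ is even, then the edges
with at least one end in $W$ can be partitioned into $k$ trails of
odd length whose ends lie outside~$W$.
\end{proposition}

\begin{proof}
Note that $1\le k\le d$. Delete the edges with no end in $W$ and
identify all vertices outside $W$ into one vertex $r$. The resulting
graph $H$ is eulerian, and it is $2k$-edge-connected because its cuts
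are cuts of $G$. The vertex $r$ has degree $2k$ and carries no loop.

Make all edges of $H$ negative. Every signature then has the form
$F=E(H)-\delta(S)$ with $S\subseteq W$. Thus $|F|=a+b$, where $a$ and
$b$ count the edges with both ends in $S$ and with both ends in
$V(H)-S$, respectively. By \eqref{eq:deg},
\[
2a+|\delta(S)|=2d|S|
\qquad\text{and}\qquad
2b+|\delta(S)|=2d(|W|-|S|)+2k.
\]
Since $|W|$ is even, subtracting yields
\[
b-a=k+d(|W|-2|S|)\equiv k\pmod{2d}.
\]
Hence $|F|\equiv k\pmod 2$ and $|F|\ge|b-a|\ge\min\{k,2d-k\}=k$.

By Theorem~\ref{thm:signed}, $H$ decomposes into $k$ closed trails of
odd length based at $r$. Each uses at least two of the $2k$ edges at
$r$, hence exactly two, and so meets $r$ only at its beginning and
end. Read in $G$, these are the required trails.
\end{proof}

\begin{proof}[Proof of Theorem~2]
We use induction on the order of $G$. If $G$ has one vertex, its $d$
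loops form the decomposition. Otherwise take a minimum cut, of size
$2k$ say. As $G$ has odd order, one side $W$ of this cut has even
size. The graph $G-W$ is connected, for otherwise any of its
components would determine a smaller cut.

Let $T_1,\dots,T_k$ be the trails given by
Proposition~\ref{prop:cut}. Form $G'$ from $G-W$ by adding, for each
$i$, an edge $t_i$ (possibly a loop) between the ends of $T_i$. Then
$G'$ is connected and $2d$-regular, and its order is odd and smaller
than that of $G$. By induction, $G'$ has a rooted decomposition into
$d$ closed trails of odd length. Substituting $T_i$ for each $t_i$
changes the parity of no length, and so produces such a decomposition
of $G$.

Finally, let $G$ be $2d$-edge-connected with more than one vertex,
and let $r$ be any vertex. For $W=V(G)-\{r\}$ the cut $\delta(W)$ is
a minimum cut of size $2d$, and Proposition~\ref{prop:cut} decomposes
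$G$ into $d$ trails of odd length that begin and end at $r$.
\end{proof}

Theorem~1 is the case $d=3$.

\section{Concluding remarks}

A closed trail meets every cut in an even number of edges, so an odd
closed trail meets every signature in an odd number of edges. The
condition on signatures in Theorem~\ref{thm:signed} is therefore
necessary. For the same reason, the condition holds with $k=3$
whenever the number of negative edges is odd and there are two
edge-disjoint odd closed trails. Thus Theorem~\ref{thm:signed} also
contains the result on signed graphs in \cite[Theorem~5.2]{MS}, with
an arbitrary root and without regularity.

The possible roots in Theorem~2 can be described in terms of
\textit{$d$-factors}, that is, spanning $d$-regular subgraphs.

\begin{proposition}
A vertex $r$ of a connected $2d$-regular graph $G$, with $d\ge 1$, is
a root of a decomposition into $d$ closed trails of odd length if and
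only if $G-r$ has a $d$-factor.
\end{proposition}

\begin{proof}
Given the decomposition, start each trail at $r$. Since $\deg(r)=2d$,
no trail returns to $r$ before its end, and the edges in even
positions form a $d$-factor of $G-r$. Conversely, given a $d$-factor
$M$ of $G-r$, at each vertex other than $r$ pair the $d$ edge-ends in
$M$ with the $d$ edge-ends outside $M$. Following these pairs
decomposes $G$ into $d$ closed trails of odd length based at $r$ and
some closed trails of even length. As $G$ is connected, the latter
can be inserted into the former one at a time.
\end{proof}

Katerinis \cite{Katerinis} proved that if $G$ is $2d$-regular,
$2d$-edge-connected and of odd order, then $G-r$ has an $m$-factor
for every vertex $r$ and every $m$ with $1\le m\le d$. The second
assertion of Theorem~2 is thus equivalent to the case $m=d$ of his
theorem. The first assertion says that if $G$ is merely connected,
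then $G-r$ still has a $d$-factor for at least one vertex $r$.

\end{document}
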